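\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[square,authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\tG}{\widetilde G}
\newcommand{\tX}{\widetilde X}
\newcommand{\tB}{\widetilde B}

\title{Counterexamples to the noncommutative Eggert inequality for semigroups via amalgamated products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The semigroup version of Eggert's conjecture says that at most one $n$-th of the nonzero elements of a finite commutative nilpotent semigroup are $n$-th powers. Bergman asked in 2012 whether commutativity can be dropped. We show that: (i)~when $n$ is a prime power, the proportion of $n$-th powers in a finite nilpotent semigroup can be arbitrarily close to $1$; (ii)~the answer is negative for every $n\geq 2$.

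The proof reduces the problem to counting elements that are both prefixes and suffixes of given powers in a group. Unwanted elements of this kind are made rare by a tower of amalgamated products, and the main point is that the tower is finite.
\end{abstract}

{\let\thefootnote\relax\footnote{{\it Keywords:} Eggert's conjecture, nilpotent semigroup, power map, amalgamated product; {\it MSC 2020:} 20M10, 20E06, 16N40.}}

\section*{Introduction}

We study how many elements of a finite nilpotent semigroup can be $n$-th powers. A semigroup $S$ with zero is {\em nilpotent} if all sufficiently long products vanish. For $Y\subseteq S$, let $Y^i$ be the set of products of $i$ elements of $Y$, and let $Y^{(n)}$ be the set of $n$-th powers of elements of $Y$. For $n\geq 2$ put
\[
c_n:=\sup_S\ \frac{\#(S^{(n)}\setminus\{0\})}{\#(S\setminus\{0\})},
\]
where $S$ ranges over the finite nilpotent semigroups other than $\{0\}$. Our results are the following.
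\begin{itemize}
\item[(i)] If $n$ is a prime power, then $c_n=1$ (see Theorem \ref{th:primepower}).
\item[(ii)] For every $n\geq 2$ we have $c_n>1/n$ (see Corollary \ref{cor:all}).
\item[(iii)] For every odd prime $p$ and every $\eps>0$, some finite nilpotent semigroup has a non-empty subset $Y$ whose elements have distinct nonzero $p$-th powers, while $\#(Y^i\setminus\{0\})\leq \eps\,\#Y$ for all $1<i<p$ (see Corollary \ref{cor:products}).
\end{itemize}

The problem comes from the conjecture of \citet{Eggert} that $\dim R\geq p\dim R^{(p)}$ for every finite-dimensional commutative nilpotent algebra $R$ over a perfect field of characteristic $p$. Bergman showed that the conjecture implies
\begin{equation}\label{eq:eggert}
\#(S\setminus\{0\})\ \geq\ n\cdot\#(S^{(n)}\setminus\{0\})
\end{equation}
for every $n$ and every finite {\em commutative} nilpotent semigroup $S$ \citep[Conjecture 8 and Lemma 9]{Bergman}. A proof of Eggert's conjecture, and hence of \eqref{eq:eggert} in the commutative case, is given in the recent preprint \citep{AM}. We will not use it.

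In \citep[Question 19]{Bergman} it is asked whether \eqref{eq:eggert} holds without commutativity, that is, whether $c_n=1/n$. Cyclic semigroups give $c_n\geq 1/n$, and we know of no better bound in the literature. Statement (ii) answers the question. Statement (i) shows that, for prime power exponents, no constant greater than $1$ can replace the factor $n$.

For commutative semigroups, Bergman also proved that $\#(Y^i\setminus\{0\})\geq\#Y$ for $i\leq p$ whenever the elements of $Y$ have distinct nonzero $p$-th powers \citep[Corollary 10]{Bergman}. He asked about the noncommutative case in \citep[Questions 11 and 19]{Bergman}, and (iii) answers this as well.

The closest earlier construction is \citep[Example 5]{Bergman}, a graded monomial algebra whose components have dimension alternately $2d$ and $d^2+1$. The difference arises because some words carry a free letter at one end only, and others at both ends. Proposition \ref{prop:core} uses the same effect in a quotient of a Rees matrix semigroup (see \citep[Chapter 3]{CP} for the classical construction). Beyond this, we only need standard facts on amalgamated products from \citep{Serre}.

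Section \ref{sec:background} reduces the problem to a count in a group. Section \ref{sec:covers} introduces negligible elements and a recursive criterion for them. Section \ref{sec:rigid} treats a class of elements for which the recursion stops within three steps. In Section \ref{sec:main} we show that it stops in all the cases we need, and we prove (i). Statements (ii) and (iii) follow in Section \ref{sec:other}.

\section{Background: cores and amalgamated products}\label{sec:background}

Let $G$ be a group with a homomorphism $g\mapsto |g|$ to $\mathbb Z$, called the {\em degree}, and let $X\subset G$ be a finite set of elements of positive degree. An element of $G$ is {\em positive} if it is a product, possibly empty, of elements of $X$. We fix a finite set of positive elements different from $1$, which we call {\em targets}.

\begin{definition}
A positive element $u$ is a {\em factor} if $aub$ is a target for some positive $a,b$. It is a {\em prefix} if we can take $a=1$, and a {\em suffix} if we can take $b=1$. The {\em core} $B$ is the set of elements $u\neq 1$ that are both a prefix and a suffix, not necessarily of the same target.
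\end{definition}

The set $F$ of factors different from $1$ is finite. The next construction gives semigroups in which almost all elements lie over the core.

For $s\geq 1$, let $S(s)$ consist of $0$ and of the triples $(i,u,j)$ with $u\in F$. Here $i\in\{1,\dots,s\}$ if $u$ is a prefix and $i=*$ otherwise; likewise $j\in\{1,\dots,s\}$ if $u$ is a suffix and $j=*$ otherwise. If $uu'\in F$, set
\[
(i,u,j)(i',u',j'):=(i,uu',j'),
\]
replacing $i$ by $*$ when $uu'$ is not a prefix, and $j'$ by $*$ when $uu'$ is not a suffix. All other products are $0$.

\begin{proposition}\label{prop:core}
$S(s)$ is a finite nilpotent semigroup. It has $s^2$ elements with middle entry $u$ if $u\in B$, and at most $s$ if $u\in F\setminus B$. If $u$ is positive and $u^n\in B$, then $u\in B$ and $(i,u,j)^n=(i,u^n,j)$.
\end{proposition}

\begin{proof}
If $uu'$ is a prefix then so is $u$, and if $uu'$ is a suffix then so is $u'$. Hence the product is well defined. Consider three triples with middle entries $u,u',u''$. If $uu'u''\notin F$, both bracketings give $0$. Otherwise $uu'$ and $u'u''$ belong to $F$, and both bracketings have middle entry $uu'u''$. If this element is a prefix, then so are $u$ and $uu'$, and both bracketings keep the left index of the first triple. If it is not, both have left index $*$. The right index is treated symmetrically, so the product is associative. Nilpotency holds because the degree is positive and bounded on $F$. The other assertions follow from the definition.
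\end{proof}

\begin{remark}
This already gives a small counterexample to \eqref{eq:eggert}. Take the non-abelian group $\langle y,z\mid y^3=z^2\rangle$, with $X=\{y,z\}$, $|y|=2$, $|z|=3$, and the single target $y^4$. The words in $X$ with value $y^4$ are $yyyy$, $yzz$ and $zzy$. Thus $B=\{y,y^2,y^3,y^4,z\}$ and $F\setminus B=\{yz,zy\}$. So $S(s)$ has $5s^2+2s$ nonzero elements, and the $3s^2$ triples over $y^2,y^3,y^4$ are squares. For $s=3$ we get $27$ squares among $51$ nonzero elements.
\end{remark}

Now let $H$ be a subgroup of $G$ and let $K\geq 2$. We denote by $\tG$ the product of $K$ copies $G_1,\dots,G_K$ of $G$ amalgamated along $H$, and by $\pi\colon\tG\to G$ the homomorphism that is the identity on each copy. The indices $1,\dots,K$ are called {\em colours}. An element of $\tG$ is {\em mixed} if it lies in no $G_\alpha$. An expression $g_1\cdots g_r$ with $r\geq 1$ is {\em reduced} if $g_j\in G_{\alpha_j}\setminus H$ and $\alpha_j\neq\alpha_{j+1}$ for all $j$.

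\begin{theorem}\label{th:serre} \citep[Chapter I, \S\S 1.2, 4.3 and 4.4]{Serre}
\begin{itemize}
\item[(a)] We have $G_\alpha\cap G_\beta=H$ for $\alpha\neq\beta$. An element $g\in\tG$ has a reduced expression if and only if $g\notin H$. Two reduced expressions $g_1\cdots g_r$ and $g'_1\cdots g'_{r'}$ of $g$ have the same number of terms and the same colours, and $g_1\cdots g_jH=g'_1\cdots g'_jH$ for every $j$.
\item[(b)] $\tG$ acts without inversions on a tree. Each $G_\alpha$ is the stabilizer of a vertex, each vertex stabilizer is conjugate to $H$ or to some $G_\alpha$, and each edge stabilizer is conjugate to $H$. An element with a finite orbit on the vertices fixes a vertex.
\end{itemize}
\end{theorem}

We write $\ell(g)$ for the number of terms in a reduced expression of $g$, with $\ell=0$ on $H$. Then $\ell(gg')\leq\ell(g)+\ell(g')$, and $g$ is mixed exactly when $\ell(g)\geq 2$.

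\section{Covers and negligible elements}\label{sec:covers}

From now on we fix an integer $N\geq 2$.

\begin{definition}
A {\em system} is a pair $(G,X)$ as in Section \ref{sec:background} such that $X$ is non-empty, its elements have degree $1$, and the powers $x^N$, for $x\in X$, are pairwise distinct. These powers are the targets of the system. A {\em root} is an element $z\in G$, not necessarily positive, such that $z^k$ is a target for some $k\geq 1$.
\end{definition}

The degree of a root is a positive divisor of $N$. We look for systems whose core consists almost entirely of the roots $x^d$, with $x\in X$ and $d$ dividing $N$.

\begin{definition}
A {\em $K$-fold cover} of $(G,X)$ is a system $(G',X')$ together with a degree-preserving homomorphism $\rho\colon G'\to G$ that maps $X'$ onto $X$ with all fibres of cardinality $K$. The core $B'$ of $(G',X')$ is then mapped into $B$, and for $u\in B$ we put
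\[
m_\rho(u):=\#\bigl(B'\cap\rho^{-1}(u)\bigr)/K.
\]
A subset $A\subseteq B$ is {\em negligible} if for every $\eps>0$ there is a cover $\rho$ with $m_\rho\leq 1+\eps$ on $B$ and $m_\rho\leq\eps$ on $A$. An element $w$ is negligible if $\{w\}$ is.
\end{definition}

\begin{lemma}\label{lem:union}
A subset of $B$ is negligible if all its elements are.
\end{lemma}

\begin{proof}
The identity cover shows that the empty set is negligible. Let $\rho'$ and $\rho''$ be a $K'$-fold and a $K''$-fold cover, with sources $(G',X')$ and $(G'',X'')$. The fibre product $(G'\times_GG'',X'\times_XX'')$ is a $K'K''$-fold cover $\rho$. Its core is contained in $B'\times_BB''$, so $m_\rho\leq m_{\rho'}m_{\rho''}$. Hence a union of two negligible sets is negligible, and $B$ is finite.
\end{proof}

Let $w\in B$ be an element that is not a root, and put $H:=\langle w\rangle$. Then $H$ contains no target, and so it contains no element of $X$. For $K\geq 2$ form the group $\tG$ of Section \ref{sec:background}, with the degree pulled back by $\pi$, and let $\tX$ be the union of the $K$ copies of $X$. By Theorem \ref{th:serre}(a), $(\tG,\tX)$ is a system and $\pi$ is a $K$-fold cover. We call it an {\em amalgam along $w$}, and we denote its core by $\tB$.

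\begin{proposition}\label{prop:criterion}
Let $w\in B$ be an element that is not a root. Suppose that, in every amalgam along $w$, every mixed element of the core is negligible. Then $w$ is negligible.
\end{proposition}

\begin{proof}
Fix $K\geq2$ and $\eta>0$. By Lemma \ref{lem:union} there is a cover $\rho$ of $(\tG,\tX)$ with $m_\rho\leq 1+\eta$ on $\tB$ and $m_\rho\leq\eta$ on the mixed elements of $\tB$. The composite $\pi\rho$ is a cover of $(G,X)$, and
\[
m_{\pi\rho}(u)=\frac1K\sum_{v\in\tB,\ \pi(v)=u}m_\rho(v).
\]
Every $u\in B$ has at most $K$ unmixed preimages, and $w$ has only one. Therefore
\[
m_{\pi\rho}(u)\leq 1+\eta+\eta\,\#\tB,\qquad m_{\pi\rho}(w)\leq \frac{1+\eta}{K}+\eta\,\#\tB .
\]
It suffices to choose first $K$ large and then $\eta$ small.
\end{proof}

We now describe the positive elements of an amalgam along $w$. A {\em word} is a finite sequence of elements of $\tX$, and its {\em value} is their product. Each letter has a well-defined colour. The {\em runs} of a word are its maximal intervals of one colour. A run is {\em neutral} if its value lies in $H$. In that case the value is $w^k$ for some $k\geq 1$, and the run has $k|w|$ letters.

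Suppose that a word has at least two runs and that one of them is neutral. We can {\em recolour} this run with the colour of an adjacent run. This preserves the value of the word and lowers the number of runs by one or two. By repeating the operation, we see that every positive element $g\notin H$ is the value of a word without neutral runs. Such a word is called {\em reduced}. Its runs form a reduced expression of $g$ with positive terms.

\begin{lemma}\label{lem:short}
Let $W$ be a non-empty word all of whose runs have fewer than $|w|$ letters, and let $W'$ be a word with the same value. Then $W$ and $W'$ have the same sequence of colours, letter by letter. Moreover, their initial segments ending at a given change of colour have the same value.
\end{lemma}

\begin{proof}
The word $W$ is reduced. Recolour $W'$ until it becomes a reduced word $W''$. By Theorem \ref{th:serre}(a), the runs of $W$ and $W''$ correspond in order, with the same colours and with lengths congruent modulo $|w|$. So each run of $W''$ is at least as long as the corresponding run of $W$. The total lengths agree, hence all these lengths are equal.

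A recolouring creates a run with more than $|w|$ letters, and later recolourings do not shorten runs. Thus none took place, and $W'=W''$. The last assertion follows from Theorem \ref{th:serre}(a), since the degree is injective on $H$.
\end{proof}

\section{Rigid elements are negligible}\label{sec:rigid}

\begin{definition}
Let $w\in B$. We say that $w$ is {\em rigid} if, whenever $w^k$ is a factor and $w^k=awb$ with $a,b$ positive, we have $a\in\langle w\rangle$. We say that $w$ {\em overlaps} if $w=u'u$ for some positive $u,u'\neq 1$ such that $uw$ is a prefix.
\end{definition}

If $w^2$ is not a factor, then $w$ is rigid, because $w=awb$ forces $a=1$.

\begin{lemma}\label{lem:depth}
Let $w\in B$ be rigid and not a root. In an amalgam along $w$, every prefix $u$ satisfies $\ell(u)\leq 2$. For every mixed $v\in\tB$ we have $\ell(v)=2$, the element $v^2$ is not a factor, and $v$ is not a root.
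\end{lemma}

\begin{proof}
Let $uu'=t$, where $u,u'$ are positive and $t\in G_\alpha$ is a target. We claim that $u\in G_\alpha G_\beta$ for some $\beta$. This is clear if $u$ is unmixed. Otherwise, let $u=g_1\cdots g_r$, with $r\geq 2$, be given by the runs of a reduced word. Since $\ell(t)=1$, we have $u'\notin H$, and we write $u'=h_1\cdots h_{r'}$ in the same way. Then
\begin{equation}\label{eq:junction}
\text{$g_r$ and $h_1$ have the same colour, and $g_rh_1=w^k$ for some $k\geq 1$,}
\end{equation}
for otherwise $t$ would have a reduced expression with at least $r$ terms.

Put $g:=g_{r-1}w^kh_2$ if $h_2$ exists and has the colour of $g_{r-1}$, and put $g:=g_{r-1}w^k$ otherwise. In the second case $g\notin H$, because $g_{r-1}\notin H$. In the first case $g\notin H$ by rigidity: indeed $\pi(g)$ is a factor of $\pi(t)$, and $\pi(g_{r-1})\notin\langle w\rangle$. Therefore $g_1\cdots g_{r-2}\,g$, followed by the remaining terms $h_j$, is a reduced expression of $t$. It follows that $r=2$ and $g_1\in G_\alpha$, which proves the claim.

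If $aub=t$ with $a,u,b$ positive, we apply the claim to $a$ and to $au$. We get $u=a^{-1}(au)\in G_\beta G_\alpha G_\gamma$ for some $\beta,\gamma$. Thus $\ell\leq 3$ on all factors. A mixed $v\in\tB$ is a prefix, so $\ell(v)=2$ and $\ell(v^k)=2k$ for $k\geq1$. The remaining assertions follow.
\end{proof}

\begin{lemma}\label{lem:overlap}
Suppose that $w\in B$ is not a root and that $w^2$ is not a factor. Let $v$ be a mixed element of the core of an amalgam along $w$. Then $w$ overlaps, and $v$ does not overlap.
\end{lemma}

\begin{proof}
The element $w$ is rigid. By Lemma \ref{lem:depth}, a reduced word $V$ with value $v$ has two runs, with values $g_1$ and $g_2$. Since $v$ is a prefix, \eqref{eq:junction} gives a positive $h_1\neq 1$ such that $g_2h_1=w^k$ and $g_1w^k$ is a prefix. Applying $\pi$, we find that $k=1$. Since $v$ is a suffix, the symmetric argument gives a positive $h\neq 1$ with $hg_1=w$. Hence $w=\pi(h)\pi(g_1)$ and $\pi(g_1)w$ is a prefix, so $w$ overlaps.

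We have also shown that both runs of $V$ have fewer than $|w|$ letters. Suppose that $v=u'u$ with positive $u,u'\neq 1$. By Lemma \ref{lem:short}, the colours of a word $U$ with value $u$ form a final segment of the colours of $V$. In particular $U$ ends with the colour of $g_2$. So $UV$ has at least three runs, all with fewer than $|w|$ letters. Then $\ell(uv)\geq 3$, and $uv$ is not a prefix by Lemma \ref{lem:depth}.
\end{proof}

\begin{proposition}\label{prop:rigid}
In every system, a rigid element of the core that is not a root is negligible.
\end{proposition}

\begin{proof}
Let $w$ be such an element. We apply Proposition \ref{prop:criterion} in three steps, each time for all systems.

First, suppose that $w^2$ is not a factor and that $w$ does not overlap. By Lemma \ref{lem:overlap}, the core of an amalgam along $w$ has no mixed elements. So $w$ is negligible.

Second, suppose only that $w^2$ is not a factor. By Lemmas \ref{lem:depth} and \ref{lem:overlap}, the first step applies to every mixed element of the core of an amalgam along $w$. So $w$ is negligible.

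In general, Lemma \ref{lem:depth} shows that the second step applies to every such mixed element.
\end{proof}

\section{Almost all elements can be $n$-th powers, for $n$ a prime power}\label{sec:main}

For $w\in B$, let $\mu(w)$ be the largest $k$ such that $a_0wa_1\cdots wa_k$ is a target for some positive $a_0,\dots,a_k$. Thus $1\leq\mu(w)\leq N$. The following two lemmas will make the recursion stop.

\begin{lemma}\label{lem:count}
Let $w\in B$ be an element that is not a root, and let $v$ be a mixed element of the core of an amalgam along $w$. Then $\mu(v)\leq\mu(w)$, and the inequality is strict if $\ell(v)\geq 4$.
\end{lemma}

\begin{proof}
We first show that, if a word with $c$ changes of colour has a target as its value, then $c\leq 2\mu(w)$. Targets are unmixed, so such a word has a neutral run as long as it has two or more runs. We recolour until a single run remains. This takes at least $c/2$ steps.

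During the process we keep a family of disjoint {\em marked} intervals, initially empty. When a run $I$ is recoloured, we remove the marks inside $I$ and mark $I$ itself. Each marked interval lies in one run and has a positive power of $w$ as its value. Moreover, every run always contains an unmarked letter, because a newly marked run is merged with an adjacent run. Hence each step increases the number of marked letters. This number is a multiple of $|w|$, so at the end it is at least $c|w|/2$. Applying $\pi$ to the final word, we obtain $\mu(w)\geq c/2$.

Now let $k=\mu(v)$. Choose a word whose value is a target and which contains $k$ disjoint copies of a reduced word with value $v$. It has $c\geq(\ell(v)-1)k$ changes of colour. This proves the statement when $\ell(v)\geq 3$. If $\ell(v)=2$, the word for $v$ begins and ends with different colours, so there is a further change between any two successive copies. Then $2k-1\leq c\leq2\mu(w)$, and again $k\leq\mu(w)$.
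\end{proof}

\begin{lemma}\label{lem:primitive}
In the situation of Lemma \ref{lem:count}, suppose that $\ell(v)\leq 3$ and $|v|\leq|w|$. Then $v$ is rigid.
\end{lemma}

\begin{proof}
Let $V$ be a reduced word with value $v$, and let $\gamma$ be its sequence of colours. Since $\gamma$ is not constant, each run of $V^k$ has fewer than $|v|\leq|w|$ letters. A proper power of a non-constant sequence has at least four runs, so $\gamma$ is not a proper power. It therefore differs from all its non-trivial cyclic shifts.

Suppose that $v^k=avb$, and let $U,U'$ be words with values $a,b$. By Lemma \ref{lem:short}, the word $UVU'$ has colour sequence $\gamma^k$. Hence $|a|=j|v|$ for some $j$. Let $g_1$ be the value of the first run of $V$. The last assertion of Lemma \ref{lem:short} gives $ag_1=v^jg_1$, so $a=v^j$.
\end{proof}

It remains to make sure that the recursion never meets a root. This is the only place where the arithmetic of $N$ matters.

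\begin{definition}
For $w\in B$, let $\delta(w)$ be the least degree of an element $awb$, with $a,b$ positive, that is conjugate to a root. It exists because $w$ is a factor of a target. We call $w$ {\em admissible} if:
\begin{itemize}
\item[(1)] $w$ is not a root;
\item[(2)] the divisors of $N$ that are at least $\delta(w)$ are totally ordered by divisibility;
\item[(3)] if $z\in G$, $x\in X$, $k\geq1$, $z^k=x^N$ and $|z|\geq\delta(w)$, then $z=x^{|z|}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:admissible}
If $w$ is admissible, then so is every mixed element $v$ of the core of an amalgam along $w$.
\end{lemma}

\begin{proof}
We begin by showing that
\begin{equation}\label{eq:delta}
\delta(v)\geq\delta(w)\qquad\text{and}\qquad\delta(v)>|w|.
\end{equation}
Let $avb$ be conjugate to a root, with $a,b$ positive. Represent it by a word containing a word with value $v$, so that at least two colours occur. Rotate this word so that its first and last letters have different colours, and let $y$ be the new value. Then $y$ is conjugate to a root. So, for some $k\geq1$, the element $y^k$ is conjugate to an element of some $G_\alpha$, and the numbers $\ell(y^{kj})$, $j\geq 1$, are bounded. They would be unbounded if the rotated word had no neutral run. Hence it has one, and $\pi(y)=a'wb'$ with $a',b'$ positive and not both equal to $1$. Since $\pi(y)$ is conjugate to a root and $|\pi(y)|=|avb|$, we obtain \eqref{eq:delta}. Condition (2) for $v$ follows.

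To prove (3), let $z\in\tG$ satisfy $z^k=t$ and $|z|\geq\delta(v)$, where $t$ is the copy of $x^N$ in $G_\alpha$. By (3) for $w$, it is enough to show that $z\in G_\alpha$. We use the tree of Theorem \ref{th:serre}(b). Let $P_0$ be a vertex with stabilizer $G_\alpha$. Its orbit under $z$ is finite, so $z$ fixes a vertex. Let $P$ be the fixed vertex of $z$ closest to $P_0$, and assume that $P\neq P_0$.

The element $t$ fixes $P$ and $P_0$, hence it fixes the first edge $E$ on the path from $P$ to $P_0$. The stabilizer of $E$ is generated by a conjugate $w'$ of $w$, so $t$ is a positive power of $w'$. Thus $w$ is conjugate in $G$ to the root $\pi(w')$. It follows that $\delta(w)=|w|$ and that $|w|$ divides $N$. Also $|z|$ divides $N$, and $|z|>|w|$ by \eqref{eq:delta}. Condition (2) for $w$ gives $|z|=j|w|$ for some $j$, and condition (3) for $w$ gives
\[
\pi(z)=x^{|z|}=(x^{|w|})^j=\pi(w')^j .
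\]
Both $z$ and $w'$ lie in the stabilizer of $P$, on which $\pi$ is injective. So $z=(w')^j$ fixes $E$, contrary to the choice of $P$. This proves (3).

Finally, if $v$ were a root, then $\delta(v)=|v|$, and (3) would make $v$ a power of an element of $\tX$. This is impossible because $v$ is mixed, and (1) follows.
\end{proof}

\begin{proposition}\label{prop:admissible}
In every system, every admissible element of the core is negligible.
\end{proposition}

\begin{proof}
We argue for all systems at once, by induction on the pair of non-negative integers $(\mu(w),N-|w|)$ in lexicographic order. Let $w$ be admissible, and let $v$ be a mixed element of the core of an amalgam along $w$. By Lemmas \ref{lem:admissible} and \ref{lem:count}, $v$ is admissible and $\mu(v)\leq\mu(w)$.

If $\ell(v)\geq 4$, then $\mu(v)<\mu(w)$. If $|v|>|w|$, then $N-|v|<N-|w|$. In both cases $v$ is negligible by induction. In the remaining case $v$ is rigid by Lemma \ref{lem:primitive}, so it is negligible by Proposition \ref{prop:rigid}. Proposition \ref{prop:criterion} now shows that $w$ is negligible.
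\end{proof}

Let $A_N$ be the set of integers $i\in\{1,\dots,N\}$ such that $i$ does not divide $N$ and the divisors of $N$ greater than $i$ are totally ordered by divisibility.

\begin{theorem}\label{th:graded}
For every $\eps>0$ there is a finite nilpotent semigroup $S=\{0\}\sqcup S_1\sqcup\dots\sqcup S_N$, with $S_1\neq\emptyset$, such that:
\begin{itemize}
\item[(a)] $S_iS_j\subseteq S_{i+j}\cup\{0\}$, where $S_i=\emptyset$ for $i>N$;
\item[(b)] for every divisor $d$ of $N$, the $d$-th power map is an injection from $S_1$ to $S_d$;
\item[(c)] $\#S_i\leq(1+\eps)\,\#S_1$ for all $i$, and $\#S_i\leq\eps\,\#S_1$ for $i\in A_N$.
\end{itemize}
\end{theorem}

\begin{proof}
Start from the system formed by an infinite cyclic group and a generator $x$. Its core is $\{x,\dots,x^N\}$. For $i\in A_N$, the number $\delta(x^i)$ is the least divisor of $N$ greater than $i$, and $x^i$ is admissible. By Proposition \ref{prop:admissible} and Lemma \ref{lem:union}, there is a cover $(G,X)$, say with $\#X=K$, whose core has at most $(1+\eps/2)K$ elements of each degree, and at most $\eps K/2$ elements of each degree $i\in A_N$.

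Let $S$ be the semigroup $S(s)$ attached to $(G,X)$, and let $S_i$ consist of the triples whose middle entry has degree $i$. Then (a) holds, and $\#S_1=Ks^2$ because $X$ lies in the core. For $d$ dividing $N$, the $d$-th powers of the elements of $X$ are distinct elements of the core. So (b) follows from Proposition \ref{prop:core}. At most $s\,\#F$ triples have their middle entry outside the core, and this gives (c) for large $s$.
\end{proof}

\begin{theorem}\label{th:primepower}
If $n$ is a prime power, then $c_n=1$.
\end{theorem}

\begin{proof}
Write $n=p^a$ and take $N=p^m$ with $m\geq a$. Then $A_N$ contains all of $1,\dots,N$ except the $m+1$ powers of $p$. For $S$ as in Theorem \ref{th:graded} we therefore have
\[
\#(S\setminus\{0\})\leq(m+1+N\eps)\,\#S_1 .
\]
By Theorem \ref{th:graded}(b), each of the sets $S_{p^a},\dots,S_{p^m}$ contains at least $\#S_1$ elements that are $n$-th powers. Letting $\eps$ tend to $0$, we get $c_n\geq(m+1-a)/(m+1)$. This holds for every $m\geq a$.
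\end{proof}

\section{Other exponents and small product sets}\label{sec:other}

\begin{corollary}\label{cor:all}
For every $n\geq 2$ we have $c_n\geq 1/(\lfloor n/3\rfloor+2)$ and $c_n>1/n$. In particular, \eqref{eq:eggert} fails for some finite nilpotent semigroup.
\end{corollary}

\begin{proof}
Take $N=n$ in Theorem \ref{th:graded}. The only possible divisors of $n$ greater than $n/3$ are $n/2$ and $n$. So $A_n$ omits at most $\lfloor n/3\rfloor+2$ of the integers $1,\dots,n$. There are at least $\#S_1$ nonzero $n$-th powers, and the first inequality follows. It implies the second when $n\geq 4$. For $n=2,3$ we use Theorem \ref{th:primepower}.
\end{proof}

\begin{corollary}\label{cor:products}
Let $p$ be an odd prime and let $\eps>0$. There are a finite nilpotent semigroup $S$ and a non-empty subset $Y\subset S$ such that the elements of $Y$ have distinct nonzero $p$-th powers and $\#(Y^i\setminus\{0\})\leq\eps\,\#Y$ for all $1<i<p$.
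\end{corollary}

\begin{proof}
Take $N=p$ and $Y=S_1$ in Theorem \ref{th:graded}, and note that $A_p=\{2,\dots,p-1\}$.
\end{proof}

\begin{remark}
We have not determined $c_n$ when $n$ has two or more prime divisors. In that case the divisors of $n^m$ are not totally ordered, and the proof of Lemma \ref{lem:admissible} does not apply in small degrees. We also make no claim about the parts of \citep[Question 19]{Bergman} that concern linear subspaces of nilpotent algebras.
\end{remark}

\end{document}
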